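\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cS}{\mathcal{S}}

\title{\bf Tight running times for $\ell_q$-norm load balancing:\\ a short proof by greedy colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $q>1$, and consider scheduling $n$ jobs on $m$ identical machines so as to minimize the sum of the $q$-th powers of the loads. Chen, Tao and Verschae proved that this problem has a PTAS with running time $2^{\tilde O(\sqrt{1/\eps})}+n^{O(1)}$, and that the exponent $1/2$ is optimal under the exponential time hypothesis (ETH). We give a short proof of both statements.

The main simplification is in the lower bound. We reduce from exact cover and are free to choose the number that names each set. Choosing its digits one at a time by greedy colouring replaces the number-theoretic and group-theoretic constructions of the original proof. Correctness then comes down to the parallelogram law and two counts. Beyond textbook facts, we rely only on the ETH-hardness of gap 3SAT, from which the original proof also starts.

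\bigskip\noindent{\bf Keywords:} Load Balancing, Approximation Scheme, Exponential Time Hypothesis, Exact Cover.
\end{abstract}

\section{Introduction}

An instance of $P||\sum_iC_i^q$ consists of $m$ identical machines and $n$ jobs with processing times $p_j>0$, which we also call sizes. A schedule puts each job on one machine. The load $C_i$ is the total size of the jobs on machine $i$, and the cost of the schedule is $\sum_iC_i^q$, where $q>1$ is a constant.

The problem is strongly NP-hard. Alon et al.~\cite{AAWY} gave a polynomial time approximation scheme (PTAS), and Jansen, Klein and Verschae~\cite{JKV} reduced its running time to $2^{\tilde O(1/\eps)}+n^{O(1)}$. For the makespan objective, such a bound is essentially optimal under ETH~\cite{CJZ}. Chen, Tao and Verschae~\cite{CTV} discovered that for $\sum_iC_i^q$ the correct exponent is instead $\sqrt{1/\eps}$. Their proof is long, mostly because of the lower bound. All our comparisons refer to the arXiv version of their paper.

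\smallskip\noindent\textbf{Contribution Overview.}
We reprove both theorems of~\cite{CTV} in full. Theorem~\ref{thm:alg} gives the PTAS, including its faster versions for few and for many machines. Theorem~\ref{thm:lb} gives the matching lower bound. The two proofs are independent, and neither uses a lemma of~\cite{CTV} as a black box.

The new reduction also produces smaller numbers. From an instance of size $N$ it yields processing times $N\cdot2^{O(\sqrt{\log N})}$, compared with $N^{1+O(1/\sqrt{\log\log N})}$ in~\cite{CTV}. Padding it gives a lower bound for $m=\Theta((1/\eps)^\theta)$ and every $\theta\in(0,1)$ (Corollary~\ref{cor:m}). The range $\theta>1/2$ was left open there.

\smallskip\noindent\textbf{Technical Contribution.}
The lower bound needs a gap-preserving reduction with almost linear numbers, in which the free space on each machine can be filled only by the intended jobs. In~\cite{CTV} the variables of a specially structured formula are numbered first. The clauses then impose an arbitrary permutation on these numbers, and this permutation has to be realized by chains of unique sums. The construction uses progression-free sets of digits, a Gray code, and a factorization of the permutation into maps that each change one coordinate. The resulting instance has twelve sub-types of jobs besides its gap jobs.

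We avoid these steps through three observations.
\begin{itemize}
\item \emph{Only one end of each chain has to be fixed in advance.} In exact cover, a chain leads from an element to a set that contains it. We number the elements arbitrarily and choose the numbers of the sets so that chains of different sets do not meet after their first step. Each digit takes one greedy colouring (Lemma~\ref{lem:address}).
\item \emph{One squared norm makes all the required sums unique.} Apart from a single zero, the digits only need to be odd (Lemma~\ref{lem:sums}).
\item \emph{One gadget suffices.} It is the same for every set, and it is analysed by counting marked jobs, without following the chains (Lemma~\ref{lem:no}).
\end{itemize}

On the algorithmic side, the key structural fact (Lemma~\ref{lem:ordered}) is due to~\cite{CTV}, and we include its short proof. For many machines we adapt the method of Karmarkar and Karp~\cite{KK}, as they do. We round the sizes first, however, so that a small explicit linear program replaces their ellipsoid argument with an approximate separation oracle.

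\smallskip\noindent\textbf{Related Work.}
Several ingredients of our reduction are borrowed. Huge jobs that leave prescribed gaps, and chains of paired jobs that transmit a bit, are used by Chen, Jansen and Zhang~\cite{CJZ}. Changing one digit per step, with a zero coordinate to expose the change, comes from~\cite{CTV}. It is a form of routing in butterfly networks~\cite{Leighton}, and the factorization in~\cite{CTV} corresponds to the network of Bene\v{s}~\cite{Benes}. Recording the squared norm is Behrend's idea~\cite{Behrend}. Giving each element one distinguished copy among several goes back to the reduction from 3-dimensional matching to 4-Partition~\cite{GJ}. Greedy assignments have been used before to shorten the numbers in a reduction, for instance by Bringmann, D\"urr and W\k{e}grzycki~\cite{BDW} for bin packing with few bins. What we contribute is the greedy choice of the endpoints of the chains, and the short reduction that it permits. We know of no earlier simplification of~\cite{CTV}. The recent lower bounds of Wang~\cite{Wang} for minimum-entropy coupling import its unique-sum constructions.

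\section{Approximation schemes}

This section proves the upper bound.

\begin{theorem}[\cite{CTV}]\label{thm:alg}
$P||\sum_iC_i^q$ has a PTAS with running time $2^{\tilde O(\sqrt{1/\eps})}+n^{O(1)}$. In more detail, a $(1+\eps)$-approximate schedule is found
\begin{itemize}
\item by AL$_1$ in time $(1/\eps)^{O(m)}+n^{O(1)}$, for every $m$;
\item by AL$_2$ in time $2^{\tilde O(\sqrt{1/\eps})}+n^{O(1)}$, if $m=(1/\eps)^{O(1)}$;
\item by AL$_3$ in time $(1/\eps)^{O(1)}+n^{O(1)}$, if $m=\Omega(\eps^{-1}\log^2(1/\eps))$.
\end{itemize}
\end{theorem}

The first claim follows by running AL$_2$ when $m\le\eps^{-2}$ and AL$_3$ otherwise. Hidden constants, including the one in $\Omega(\cdot)$, depend on $q$. We assume that $m\le n$ and that $1/\eps$ is a large integer, and we aim for the ratio $1+O(\eps)$. As in~\cite{CTV}, we treat $q$-th powers as exact, since polynomial precision is enough.

By strict convexity, the cost drops if a job moves to a machine whose load is smaller than the load it leaves behind. So every optimal schedule has two properties. A job at least as large as the average load is alone on its machine, and no load exceeds the average by more than the largest job.

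Call an instance \emph{rounded} if all sizes are multiples of $\eps^2$ in $[\eps,1]$ and their sum is at most $2m$. Then $n\le2m/\eps$, optimal loads are at most $3$, and $\OPT=O(m)$. The following preprocessing is standard~\cite{AAWY}.

\begin{lemma}\label{lem:pre}
An instance $I_0$ with $m_0$ machines can be turned in polynomial time into a rounded instance $I$ with $m\le m_0$ machines, such that any schedule for $I$ of cost $\OPT(I)+O(\eps m_0)$ yields a $(1+O(\eps))$-approximate schedule for $I_0$.
\end{lemma}

\begin{proof}
While some job is at least as large as the current average load, remove it together with one machine. This agrees with an optimal schedule and never increases the average. If no job remains, we have solved $I_0$. Otherwise scale so that the remaining $m$ machines have average load $1$. The removed jobs have size at least $1$, so $\OPT(I_0)\ge m_0$. The remaining jobs are smaller than $1$, so their optimal loads are at most $2$.

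Merge jobs smaller than $\eps$ two at a time until at most one such job is left. Then round each size up to a multiple of $\eps^2$ that is at least $\eps$. Rounding increases one size by at most $\eps$ and the others by a factor of at most $1+\eps$, so the resulting instance $I$ is rounded. A schedule for $I$ gives one for the remaining original jobs with no larger loads.

Conversely, take an optimal schedule of those jobs and remove the jobs smaller than $\eps$. Put them back in their merged form, one at a time, each on a machine that is still below its former load. Each load grows by less than $2\eps$, and by a further $O(\eps)$ through rounding. The cost therefore grows by $O(\eps m)$.
\end{proof}

From now on the instance is rounded.

\subsection{Algorithm 1}

A load between $0$ and $3$ takes one of $3/\eps^2+1$ values. AL$_1$ adds the jobs one at a time and records all reachable vectors of such loads. It finds an optimal schedule in time $(1/\eps)^{O(m)}$.

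\subsection{Algorithm 2}

Group the jobs into $\tau=O(\eps^{-1/2}\log(1/\eps))$ classes, so that sizes within a class differ by a factor of at most $1+\sqrt\eps$. Sort each class by nondecreasing size. A schedule is \emph{ordered} if, in every class, machine $1$ takes an initial segment, machine $2$ takes the next segment, and so on.

\begin{lemma}[\cite{CTV}]\label{lem:ordered}
Some ordered schedule costs at most $(1+O(\eps))\OPT$.
\end{lemma}

\begin{proof}
Let $L_1\ge\dots\ge L_m$ be the loads of an optimal schedule. Take the ordered schedule that gives each machine the same number of jobs from each class, and write its loads as $L_i+\Delta_i$. Then $|\Delta_i|\le\sqrt\eps L_i$. In each class the smallest jobs now lie on the machines with the largest weights $L_i^{q-1}$, so the rearrangement inequality gives $\sum_iL_i^{q-1}\Delta_i\le0$. Since $(1+z)^q\le1+qz+O(z^2)$ for $|z|\le1/2$,
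\[
\sum_i(L_i+\Delta_i)^q\le\sum_iL_i^q+q\sum_iL_i^{q-1}\Delta_i+O(\eps)\sum_iL_i^q\le(1+O(\eps))\OPT.\qedhere
\]
\end{proof}

AL$_2$ finds the cheapest ordered schedule by dynamic programming over the machines. A state records how many jobs of each class have been used, so there are at most $(n+1)^\tau$ states per machine. The running time is $(m/\eps)^{O(\tau)}$, which is $2^{\tilde O(\sqrt{1/\eps})}$ when $m=(1/\eps)^{O(1)}$.

\subsection{Algorithm 3}

By Lemma~\ref{lem:pre}, the next lemma completes the proof of Theorem~\ref{thm:alg}. Its proof uses the arc-flow formulation of bin packing~\cite{VdC} and the Karmarkar--Karp rounding in its discrepancy form; compare~\cite{EPR,Rothvoss}.

\begin{lemma}
A schedule of cost $\OPT+O(\log^2(1/\eps))$ can be found in time polynomial in $n$ and $1/\eps$.
\end{lemma}

\begin{proof}
\emph{The relaxation.} Take nodes $0,\eps^2,2\eps^2,\dots,3$. For each job size $p$, add the arcs $\ell\to\ell+p$, of type $p$ and cost $0$. Join each node $\ell$ to a sink at cost $\ell^q$. By linear programming, find a cheapest flow of value $m$ from $0$ to the sink such that, for each $p$, the total flow on arcs of type $p$ equals the number of jobs of size $p$. An optimal schedule gives such a flow, so the cost is at most $\OPT$.

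Decompose the flow into $O(\eps^{-4})$ paths $c$ with weights $x_c$. View each path as a \emph{configuration}: a multiset of \emph{slots}, one of size $p$ for each arc of type $p$, with total size at most $3$. Let $A_p(x)$ count the slots of size at least $p$, where a slot of $c$ has weight $x_c$. Initially $A_p(x)$ equals the number $n_p$ of jobs of size at least $p$.

\emph{Rounding.} Suppose that $f\ge8$ coordinates of $x$ are fractional. List the slots of these $f$ configurations by nonincreasing size. Cut the list into blocks, closing a block as soon as its size reaches $12$. There are at most $f/4+1$ blocks, each of size below $13$. Consider the vectors $x'$ with $\lfloor x_c\rfloor\le x'_c\le\lceil x_c\rceil$ that preserve $\sum_cx_c$ and the total weight of the slots in each block. They form a polytope containing $x$. Replace $x$ by a cheapest vertex of this polytope. There are at most $f/4+2\le f/2$ equations, so at most $f/2$ coordinates remain fractional.

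The listed slots of size at least $p$ consist of whole blocks and part of one more block. That part has at most $13/p$ slots, so $A_p$ drops by at most $13/p$. After $O(\log(1/\eps))$ such steps, fewer than $8$ coordinates are fractional, and we round them down. Now $x$ is integral, uses at most $m$ machines, costs at most $\OPT$, and satisfies
\[
A_p(x)\ge n_p-K/p\quad\text{for all }p>0,\qquad\text{where }K=O(\log(1/\eps)).
\]

\emph{Placing the jobs.} Give configuration $c$ to $x_c$ machines. In order of nonincreasing size, put each job in a free slot that is large enough, and set it aside if there is none. When a job of size $p$ is set aside, all slots of size at least $p$ hold jobs of size at least $p$. So at most $K/p$ jobs have been set aside up to and including this one. It follows that, for every $p$, at most $K/\max\{p,\eps\}$ jobs of size at least $p$ are set aside. Their total size is at most
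\[
\int_0^1\frac{K\,dp}{\max\{p,\eps\}}=O(\log^2(1/\eps)).
\]
Add each of them to a currently least loaded machine. That machine has load at most $2$, so a job of size $p$ adds $O(p)$ to the cost.
\end{proof}

\section{Lower Bound}

We now show that the exponent $1/2$ cannot be lowered.

\begin{theorem}[\cite{CTV}]\label{thm:lb}
Fix $q>1$ and $\delta>0$. Unless ETH fails, $P||\sum_iC_i^q$ has no PTAS with running time $2^{O((1/\eps)^{1/2-\delta})}\cdot n^{O(1)}$. In particular, it has none with running time $2^{O((1/\eps)^{1/2-\delta})}+n^{O(1)}$.
\end{theorem}

\subsection{Exact cover with a gap}

We start from the following consequence of the sparsification lemma~\cite{IPZ} and Dinur's PCP of quasi-linear size~\cite{Dinur}. See~\cite[Theorem 18]{Man} for a statement with bounded occurrences.

\begin{theorem}\label{thm:pcp}
Assume ETH. There are constants $d\ge3$ and $\gamma_0\in(0,1)$ such that the following task cannot be solved in time $2^{O(M^{1-\delta})}$ for any $\delta>0$. Given a 3CNF formula with $M$ clauses in which every variable occurs in at most $d$ clauses, distinguish the case that it is satisfiable from the case that every assignment violates at least $\gamma_0M$ clauses.
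\end{theorem}

An \emph{exact cover instance} is a family $\cS$ of $s$-element subsets of a universe of size $N=rs$, in which every element $e$ lies in $\deg(e)\in\{1,\dots,7\}$ sets. In particular $r\le|\cS|\le7r$. It is a \emph{yes-instance} if $\cS$ contains $r$ pairwise disjoint sets. It is a \emph{no-instance} if every collection of pairwise disjoint sets in $\cS$ has at most $(1-\gamma)r$ members. Gap versions of exact cover are well known~\cite{Petrank}; we include a proof to keep track of the size.

\begin{lemma}\label{lem:cover}
Assume ETH. There are constants $s\ge2$ and $\gamma\in(0,1)$ such that yes-instances cannot be distinguished from no-instances in time $2^{O(N^{1-\delta})}$ for any $\delta>0$.
\end{lemma}

\begin{proof}
Take a formula as in Theorem~\ref{thm:pcp}. Let $s=d+1$, and let $r\le4M$ be the number of variables plus the number of clauses. For each variable $z$ of each clause $cl$, create elements $(z,cl,0)$ and $(z,cl,1)$.
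\begin{itemize}
\item A variable $z$ has the set $\{(z,cl,v):cl\ni z\}$ for each $v\in\{0,1\}$.
\item A clause $cl$ has the set $\{(z,cl,1-\alpha(z)):z\in cl\}$ for each of the at most $7$ assignments $\alpha$ to its variables that satisfy it.
\end{itemize}
Pad the sets of each variable or clause to size $s$ with new elements, which are common to these sets and lie in no others. At least one element is added, so two sets of the same variable or clause intersect. There are $rs$ elements, and each lies in between $1$ and $7$ sets.

A satisfying assignment selects one set for each variable and each clause, and these $r$ sets are disjoint. Conversely, given $r-h$ disjoint sets, only $h$ variables and clauses have no set. Give each variable the value $v$ of its set, or any value if it has none. If a clause and all its variables have sets, disjointness forces these values to agree with $\alpha$, so the clause is satisfied. Thus at most $dh$ clauses are violated, and we can take $\gamma=\gamma_0/(4d)$.
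\end{proof}

\subsection{Overview of the reduction}

We build a scheduling instance with $m=N^{1+o(1)}$ machines, integer sizes, and average load $Q=N^{1+o(1)}$. Define the \emph{deviation} of a schedule as
\[
D=\sum_{i=1}^m|C_i-Q|.
\]
A yes-instance will have a schedule with $D=0$, while a no-instance will force $D\ge\gamma r$. The next lemma shows that an accuracy of about $1/Q^2$ separates the two cases.

\begin{lemma}\label{lem:convex}
There is a constant $c=c(q)>0$ such that, if the loads are integers with integer average $Q\ge2$, then $\sum_iC_i^q\ge mQ^q+c\,Q^{q-2}D$.
\end{lemma}

\begin{proof}
By convexity, each unit of load above $Q$ adds at least $(Q+1)^q-Q^q$ to the cost, and each unit missing below $Q$ saves at most $Q^q-(Q-1)^q$. There are $D/2$ units of each kind. The difference of the two rates equals $q(q-1)\xi^{q-2}$ for some $\xi\in(Q-1,Q+1)$.
\end{proof}

Each element will have one marked job. Each set will have a group of machines that can be filled exactly in two ways: with the marked jobs of all its elements, or with the help of a dummy job. There will be $r$ fewer dummy jobs than sets. To keep $Q$ small, a set reaches each of its elements through a chain of machines, along which the address of the element turns into the address of the set.

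\subsection{Addresses with unique sums}

Fix an exact cover instance, and put
\[
k=\bigl\lceil\sqrt{\log_2N}\,\bigr\rceil,\qquad b=2^k,\qquad B=7sb.
\]
An \emph{address} is a vector $a=(a[1],\dots,a[k+1])$ with exactly one zero coordinate, whose other coordinates are among the first $B$ positive odd numbers.

Since $b^k\ge N$, we can give the elements distinct words $x_1(e),\dots,x_k(e)$ over the first $b$ positive odd numbers. Each set $S$ will get a word $y_1(S),\dots,y_k(S)$ over the first $B$ positive odd numbers. For $e\in S$ and $0\le t\le k$, define the address
\[
a_t(e,S)=\bigl(y_1(S),\dots,y_t(S),\,0,\,x_{t+1}(e),\dots,x_k(e)\bigr).
\]
The position of the zero reveals $t$. The addresses $a_{t-1}(e,S)$ and $a_t(e,S)$ differ only in positions $t$ and $t+1$. We write $a_0(e)$ and $a_k(S)$ for the two ends, which depend only on $e$ and only on $S$, respectively.

\begin{lemma}\label{lem:address}
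The words $y(S)$ can be chosen in polynomial time so that, for every $t\ge1$, the equality $a_t(e,S)=a_t(e',S')$ implies $S=S'$.
\end{lemma}

\begin{proof}
We choose $y_t$ for $t=1,\dots,k$ in turn. At step $t$ the addresses $a_{t-1}$ are already defined, and each of them belongs to at most $7$ sets. For $t=1$ this holds because $\deg(e)\le7$, and for $t>1$ it holds by induction.

Say that distinct sets $S$ and $S'$ \emph{conflict} if, for some $e\in S$ and $e'\in S'$, the addresses $a_{t-1}(e,S)$ and $a_{t-1}(e',S')$ agree outside position $t+1$. Given $S$, there are $s$ choices of $e$, then $b$ choices of the entry $x_t(e')$ in that position, and then at most $7$ sets with the resulting address. This count includes $S$ itself, so $S$ conflicts with fewer than $7sb=B$ sets. Hence we can choose $y_t$ greedily so that conflicting sets get different values. If $a_t(e,S)=a_t(e',S')$ with $S\ne S'$, then $S$ and $S'$ conflict and $y_t(S)=y_t(S')$, which is impossible.
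\end{proof}

Next we turn addresses into numbers. With $R=2sB$, $W=R^{k+5}$ and the Euclidean norm, let
\[
\lambda(a)=W+\|a\|^2R^{k+2}+\sum_{i=1}^{k+1}a[i]\,R^i.
\]
A \emph{job with address $a$} has size $\lambda(a)$ if it is \emph{unmarked} and size $\lambda(a)+1$ if it is \emph{marked}.

\begin{lemma}\label{lem:sums}
Let $J$ be a collection of jobs with addresses, let $e\in S$, and let $1\le t\le k$.
\begin{enumerate}
\item If $J$ has total size $\lambda(a_{t-1}(e,S))+\lambda(a_t(e,S))+1$, then it consists of two jobs with these two addresses, and exactly one of them is marked.
\item If $J$ has total size $s\lambda(a_k(S))+s$, then it consists of $s$ marked jobs with address $a_k(S)$.
\end{enumerate}
Both totals are less than $(s+1)W$.
\end{lemma}

\begin{proof}
Consider $j\le s$ jobs with addresses $g_1,\dots,g_j$, of which $\mu$ are marked. We have $\mu<R$, each coordinate of $\sum_lg_l$ is less than $2sB=R$, and $\sum_l\|g_l\|^2<sk(2B)^2<R^3$. So no carry passes between the terms when their sizes are added. The total is less than $(j+1)W$, and it determines
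\[
j,\qquad\sum_l\|g_l\|^2,\qquad\sum_lg_l,\qquad\mu.
\]
Both totals in the lemma are of this form, so they are less than $(s+1)W$. Hence $|J|\le s$, and these four quantities are the same for $J$ as for the claimed collection. It remains to identify the addresses.

In case 2, write $a=a_k(S)$. Then $\sum_l\|g_l-a\|^2=s\|a\|^2-2s\|a\|^2+s\|a\|^2=0$.

In case 1, write $a=a_{t-1}(e,S)$ and $a'=a_t(e,S)$, and let $g,g'$ be the two addresses in $J$. Then $g+g'=a+a'$, and the parallelogram law gives $\|g-g'\|=\|a-a'\|$. The sum is odd in positions $t$ and $t+1$, so the zeros of $g$ and $g'$ lie there. After swapping $g$ and $g'$ if necessary, $g[t]=0=a[t]$ and $g'[t+1]=0=a'[t+1]$. Thus $g-g'$ agrees with $a-a'$ in these two positions. They carry the entire norm of $a-a'$, so $g-g'=a-a'$. Hence $g=a$ and $g'=a'$.
\end{proof}

\subsection{Construction of the scheduling instance}

Let $Q=3(s+1)W$. There are four kinds of jobs.
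\begin{itemize}
\item \emph{Element jobs.} Each element $e$ has $\deg(e)$ jobs with address $a_0(e)$. Exactly one of them is marked.
\item \emph{Link jobs.} Each set $S$ has, for each $e\in S$ and $1\le t\le k$, one marked and one unmarked job with address $a_t(e,S)$.
\item \emph{Dummy jobs.} There are $|\cS|-r$ jobs of size $s$.
\item \emph{Gap jobs.} Each set $S$ has $sk+1$ \emph{gaps}. For each $e\in S$ and $1\le t\le k$ it has the gap $(e,t)$, of length $\lambda(a_{t-1}(e,S))+\lambda(a_t(e,S))+1$. It also has a \emph{central} gap, of length $s\lambda(a_k(S))+s$. For each gap, of length $G$ say, there is a job of size $Q-G>2Q/3$.
\end{itemize}
The number of machines equals the number of gaps, $m=(sk+1)|\cS|$. Since $R=2^{k+O(1)}$ and $k^2=\log_2N+O(k)$, we have
\begin{equation}\label{eq:size}
N\le W<Q\le N\cdot2^{O(\sqrt{\log N})},\qquad m,n=O(kr).
\end{equation}

\subsection{Exact cover to scheduling}

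\begin{lemma}\label{lem:yes}
The total size of all jobs is $mQ$. For a yes-instance, some schedule has $D=0$.
\end{lemma}

\begin{proof}
The gaps of a set $S$ can be filled exactly in two ways. Each way uses every link job of $S$ once, and one element job of each $e\in S$.
\begin{center}
\begin{tabular}{l|l|l}
 & gap $(e,t)$ & central gap\\\hline
\emph{on} & marked $a_{t-1}(e,S)$, unmarked $a_t(e,S)$ & $s$ marked $a_k(S)$\\
\emph{off} & unmarked $a_{t-1}(e,S)$, marked $a_t(e,S)$ & $s$ unmarked $a_k(S)$, one dummy job
\end{tabular}
\end{center}
Switching every set off would take all link jobs, $\deg(e)$ unmarked element jobs for each $e$, and $|\cS|$ dummy jobs. Compared with this, the instance has $N=rs$ more marks and $r$ fewer dummy jobs of size $s$. So the jobs other than gap jobs have the same total size as the gaps, which proves the first claim.

For a yes-instance, switch on $r$ disjoint sets and switch off the others. Every element lies in exactly one set that is on, so every job is used exactly once, and all loads equal $Q$.
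\end{proof}

\subsection{Scheduling to exact cover}

\begin{lemma}\label{lem:no}
For a no-instance, every schedule has $D\ge\gamma r$.
\end{lemma}

\begin{proof}
If two gap jobs share a machine, then $D>Q/3\ge N\ge\gamma r$. So assume that each machine has exactly one gap job, and say that it belongs to the set that owns this gap.

Call a set \emph{clean} if all its machines have load $Q$ and hold no dummy job. The dummy jobs spoil at most $|\cS|-r$ sets. Since loads are integers, the machines with load other than $Q$ spoil at most $D$ sets. So at least $r-D$ sets are clean.

Let $S$ be clean. Lemma~\ref{lem:sums} applies to each of its machines. Together they hold $sk+s$ marked jobs. They hold exactly one element job of each $e\in S$, in the gap $(e,1)$. Their other jobs, apart from gap jobs, have addresses $a_t(e,S)$ with $t\ge1$, and by Lemma~\ref{lem:address} these are link jobs of $S$. But $S$ has only $sk$ marked link jobs. Therefore all $s$ element jobs on its machines are marked.

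An element has only one marked job, so the clean sets are pairwise disjoint. Hence $r-D\le(1-\gamma)r$.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Suppose that such a PTAS exists, where without loss of generality $\delta<1/2$. Given an exact cover instance, build the scheduling instance in polynomial time, and run the PTAS with
\[
1/\eps=\left\lceil\frac{2mQ^2}{c\gamma r}\right\rceil.
\]
For a yes-instance, the optimum is $mQ^q$. By Lemma~\ref{lem:convex}, the returned schedule then has $D\le\eps mQ^2/c<\gamma r$. For a no-instance it has $D\ge\gamma r$. So its deviation tells the two cases apart. By~\eqref{eq:size} we have $1/\eps\le N^{2+o(1)}$, so the whole procedure takes time $2^{O(N^{1-\delta})}$. By Lemma~\ref{lem:cover}, ETH fails.
\end{proof}

The same instance shows how the bound depends on the number of machines. The case $\theta\le1/2$ below appears in~\cite{CTV}.

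\begin{corollary}\label{cor:m}
Let $0<\theta<1$, $\kappa=\min\{\theta,1-\theta\}$ and $0<\delta<\kappa$. Under ETH, no algorithm with running time $2^{O((1/\eps)^{\kappa-\delta})}\cdot n^{O(1)}$ finds a $(1+\eps)$-approximate schedule whenever $m=\Theta((1/\eps)^\theta)$.
\end{corollary}

\begin{proof}
Let $\eta=\delta/\kappa$, $1/\eps=\lceil N^{(1+\eta)/\kappa}\rceil$ and $m'=\lceil\eps^{-\theta}\rceil$. Then $m'\ge N^{1+\eta}\ge m$ for large $N$. Add $m'-m$ machines and as many jobs of size $Q$. Regard these as gap jobs that belong to no set, so that Lemmas~\ref{lem:yes} and~\ref{lem:no} hold with the same proofs. Since $\eps m'Q^2\le2\eps^\kappa Q^2\le N^{1-\eta+o(1)}=o(r)$, a $(1+\eps)$-approximate schedule again separates the two cases. The algorithm would find one in time $2^{O(N^{1-\eta^2})}$, contradicting Lemma~\ref{lem:cover}.
\end{proof}

\section{Conclusion}

The exponent $1/2$ has the same source in both directions: once the first-order terms cancel, a relative change of $\sqrt\eps$ in the loads changes the cost by a relative amount of order $\eps$. The rest of the lower bound is an encoding of exact cover by almost linear numbers, for which greedy colouring and one squared norm suffice. We do not know whether Corollary~\ref{cor:m} is tight for $1/2<\theta<1$, that is, whether a running time of $2^{\tilde O(1/(\eps m))}+n^{O(1)}$ is achievable in that range.

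\end{document}
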